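\documentclass[prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Edge singularities of the work distribution for generic protocols in nonintegrable spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the work done on an interacting spin chain by a global finite-range protocol of arbitrary strength and duration. The chain starts in a matrix product state. The final Hamiltonian is gapped, conserves the magnetization and has a polarized ground state, but need not be integrable. We prove that the exponent of the edge singularity at the two-particle threshold is independent of the protocol modulo two. For fixed-point initial states, and in the absence of a threshold resonance, we determine it for generic protocols: it is $1/2$ or $-3/2$, according to the representation of the symmetry group on the dominant eigenspace of a transfer operator. For Abelian symmetries this value does not depend on the protocol, which carries a result known for free systems [P. Smacchia and A. Silva, Phys. Rev. E {\bf 88}, 042109 (2013)] over to nonintegrable ones. For non-Abelian symmetries the independence fails. We exhibit a chain in which both exponents occur on open sets of protocols with the same endpoints.
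\end{abstract}

\maketitle

\section{Introduction}

Cold atomic gases and other well isolated quantum simulators make it possible to follow the coherent evolution of a many-body system while its Hamiltonian is being changed \cite{review}. Most exact results on this dynamics concern instantaneous quenches or very slow ramps. An actual experiment lies between these limits, and usually contains interactions that spoil integrability. One would therefore like to know which predictions survive both a change of protocol and generic interactions.

The distribution $P(W)$ of the work is a natural testing ground \cite{Talkner,Silva,GS,Spyros}. In a system with gap $m$ its low-energy part consists of isolated peaks and of a two-particle continuum, which opens with a power law $(W-2m)^\alpha$. Smacchia and Silva \cite{SS} computed $P(W)$ for arbitrary protocols in a free bosonic theory and in the Ising chain, and concluded that $\alpha$ is fixed by the endpoints of the protocol. In the Ising chain they found $\alpha=1/2$ within a phase and $\alpha=-3/2$ between different phases, while massive bosons in one dimension give $\alpha=-1/2$. Their calculation relies on free quasiparticles, as do later ones for periodic driving \cite{Russomanno} and for a driven impurity \cite{Cavalcante}.

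With interactions, exact results are available for sudden quenches in integrable models \cite{PS,RA,PPG}. The work closest to ours is that of P\'almai \cite{Palmai}. Using relativistic scattering theory and the extensivity of the free energy, he argued that an interacting gapped chain has, barring fine tuning, $\alpha=-3/2$ if the protocol can emit a single particle and $\alpha=1/2$ if it cannot. The underlying relation between the one-particle coupling and a pole of the pair amplitude is known for boundaries and for quenches in field theory \cite{KP,HKT}. These arguments presuppose the analytic form of the overlaps of the evolved state. To our knowledge this form has not been derived for a nonintegrable chain driven for a finite time, where the overlaps can undergo dynamical phase transitions \cite{AS}.

In this work we derive it, without expanding in the interactions or in the duration. We show that every protocol gives the same exponent modulo two, we obtain the amplitude of the singularity, and we determine the exponent for an open and dense set of protocols. It turns out to be independent of the protocol when the symmetry group is Abelian. For a non-Abelian group it can depend on the protocol in a way that no small symmetric perturbation removes. In particular, $\alpha=-3/2$ can occur for a cyclic protocol with no one-particle peak. The drive is arbitrary, but the endpoints are restricted: we need a matrix product initial state and a final Hamiltonian with a conserved particle number.

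Several ingredients come from other contexts. Our transfer operator is a continuous-time version of the one used for the Loschmidt echo \cite{AS}, in the spirit of Ref.~\cite{HM}. We adapt to it the notions of injectivity and virtual symmetry of matrix product states \cite{FNW,Pollmann}. The pair amplitude is a ``strange correlator'' \cite{You}, and Gao \emph{et al.} \cite{Gao} have shown that a higher-dimensional representation can make such a correlator long ranged in a trivial phase. Our last example uses their mechanism.

The paper proceeds as follows. Section~\ref{sec:general} defines the models, and Sec.~\ref{sec:transfer} constructs the transfer operator. The edge singularity is computed in Sec.~\ref{sec:edge}. Generic protocols are classified in Sec.~\ref{sec:generic}, and the non-Abelian example is given in Sec.~\ref{sec:example}. Section~\ref{sec:conclusions} contains our conclusions, and two appendices supply the longer calculations.

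\section{Generalities on the models and on the work}
\label{sec:general}

Consider a ring of $L$ sites with levels $\ket i$, $i=0,\dots,q-1$. Level $i$ carries $\nu_i$ particles, with $\nu_0=0$, $\nu_1=1$ and integer $\nu_i\ge2$ otherwise. We call $N$ the total particle number and $\ket\Omega=\ket{0\cdots0}$ the vacuum. The initial state is a matrix product state,
\beq
\langle i_1\cdots i_L|\psi_0\rangle=\Tr(B^{i_1}\cdots B^{i_L}),
\eeq
with $D\times D$ matrices $B^i$. Its norm multiplies $P(W)$ by a constant and is left unspecified for now.

A \emph{protocol} is a Hamiltonian $H(t)=\sum_xH_x(t)$, $0\le t\le\tau$. The $H_x(t)$ are the translates of an operator on $\ell\ge2$ consecutive sites, which is bounded and measurable in $t$. It need not conserve $N$, and jumps are allowed. With $\ket\psi=U(\tau)\ket{\psi_0}$ and the work counted from its smallest value,
\beq
P(W)=\bra\psi\delta(W-H_1)\ket\psi .
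\eeq
On the final Hamiltonian $H_1$ we make three assumptions.
\begin{enumerate}
\item[(i)] It is a translation-invariant sum of finite-range terms that commute with $N$ and annihilate $\ket\Omega$.
\item[(ii)] The one-particle dispersion has a unique minimum, $\epsilon(k)=m+k^2/2M+O(k^3)$, with $m,M>0$.
\item[(iii)] $\ket\Omega$ is the unique ground state, and states with $N\ge3$ have energy above $2m+\delta_0$, with $\delta_0>0$ independent of $L$.
\end{enumerate}
Since (i) bounds $|H_1|$ by a multiple of $N$, condition (iii) always holds after adding a large enough chemical potential, that is, a magnetic field. A Hamiltonian $U'^\dagger H_1U'$, with $U'$ generated by another protocol, is covered too, because $U'$ can be absorbed in $U(\tau)$.

An example to keep in mind is
\beq
\begin{split}
H_1=\sum_x\Big[&(m+2J)n_x-J(a_x^\dagger a_{x+1}+{\rm H.c.})\\
&+\sum_{r\ge1}U_r\,n_xn_{x+r}\Big],
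\end{split}
\label{eq:example}
\eeq
with $a=\ket0\bra1$, $n=a^\dagger a$, $J>0$, and finitely many nonzero $U_r\ge0$. Here $H_1\ge mN$, and the chain is in general nonintegrable once $U_2\ne0$.

The state $\ket\psi$ has zero momentum. Hence, below $2m+\delta_0$,
\beq
P(W)=P_0\,\delta(W)+P_1\,\delta(W-m)+L\,\mu_L(W),
\label{eq:PW}
\eeq
where $P_0=|\langle\Omega|\psi\rangle|^2$ is the fidelity and $\mu_L$ comes from the sector $N=2$. Let $F_L(r)=F_L(L-r)$ be the amplitude in $\ket\psi$ for two particles at distance $r$. It is supplemented by one on-site component for each level with $\nu_i=2$. Then $\mu_L$ is the spectral measure of the two-body Hamiltonian $h_L$ in the vector $F_L$. The scalar product sums over the on-site components and over $1\le r\le L/2$, with weight $1/2$ at $r=L/2$.

For large $L$, and for $r$ not close to $L$, $h_L$ acts as a fixed Hermitian band matrix $h$ on the half-line $r\ge1$ and the on-site components. Beyond the range of the interactions,
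\beq
(hF)(r)=\sum_j\omega_jF(r+j),
\eeq
where
\beq
\omega(k)=\sum_j\omega_je^{ikj}=\epsilon(k)+\epsilon(-k)=2m+\frac{k^2}M+O(k^4).
\eeq
We call $H_1$ \emph{nonresonant} if $(h-2m)\varphi=0$ has no nonzero bounded solution. This is true for Eq.~(\ref{eq:example}). There the equation reads $\varphi(r+1)-2\varphi(r)+\varphi(r-1)=U_r\varphi(r)/2J$ with $\varphi(0)=0$, so that $\varphi(1)=1$ implies $\varphi(r)\ge r$.

\section{Transfer operator for a generic protocol}
\label{sec:transfer}

Our first task is to express the amplitudes of $\ket\psi$ as traces. Write
\beq
H_x(t)=\sum_{a=1}^{n_0}c_a(t)\,O^a_1\otimes\dots\otimes O^a_\ell ,
\eeq
with $\|O^a_j\|\le1$ and $|c_a|\le\bar c$. A term of the Dyson series is specified by giving, for every $x$, the finite set $\xi_x$ of pairs $(t,a)$ at which $H_x$ acts. Let $\Gamma$ be the space of such sets. We weight a set of $n$ pairs by $d\xi=\bar c^{\,n}dt_1\cdots dt_n$, with $t_1<\dots<t_n$, so that $\Gamma$ has the finite measure $e^{n_0\bar c\tau}$.

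Site $x$ is affected only by $\xi_{x-\ell+1},\dots,\xi_x$. Calling $O(\xi_{x-\ell+1},\dots,\xi_x)$ the time-ordered product of the corresponding single-site factors, we have
\beq
U(\tau)=\int\prod_xd\xi_x\,C(\xi_x)\bigotimes_xO(\xi_{x-\ell+1},\dots,\xi_x),
\label{eq:dyson}
\eeq
with $C(\xi)=\prod_{(t,a)\in\xi}[-ic_a(t)/\bar c]$. The matrices
\beq
Q^i(\xi_1,\dots,\xi_\ell)=C(\xi_\ell)\sum_j\bra iO(\xi_1,\dots,\xi_\ell)\ket jB^j
\eeq
are uniformly bounded. They define bounded operators on $\cH=L^2(\Gamma^{\ell-1};\mathbb C^D)$,
\beq
(A^if)(\xi_1,\dots,\xi_{\ell-1})=\int\! d\xi_\ell\,Q^i(\xi_1,\dots,\xi_\ell)f(\xi_2,\dots,\xi_\ell).
\eeq
A product of at least $\ell-1$ of them has a bounded kernel on a space of finite measure, and is therefore Hilbert--Schmidt. A product of at least $L_0=2(\ell-1)$ is trace class, and its trace is the cyclic integral of the kernels. Comparing with Eq.~(\ref{eq:dyson}), for $L\ge L_0$ we obtain the exact formula
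\beq
\langle i_1\cdots i_L|\psi\rangle=\Tr(A^{i_1}\cdots A^{i_L}).
\label{eq:trace}
\eeq

Hermiticity of $H(t)$ has not been used. If the $c_a$ depend analytically on complex parameters, with $|c_a|\le\bar c$, the kernels are analytic and uniformly bounded. The $A^i$ are then analytic in norm, and their products of length $L_0$ in trace norm. In particular they depend continuously on the protocol in the supremum norm.

We set $T=A^0$ and $A=A^1$. The nonzero spectrum of $T$ consists of isolated eigenvalues of finite multiplicity, and by Lidskii's theorem \cite{Simon}
\beq
Z_L\equiv\langle\Omega|\psi\rangle=\Tr T^L=\sum_j\lambda_j^L .
\eeq
These power sums determine the nonzero eigenvalues and their algebraic multiplicities.

We assume throughout that $Z_L\ne0$ for some $L\ge L_0$, which means that the spectral radius $\Lambda$ of $T$ is positive. Eigenvalues of modulus $\Lambda$ will be called \emph{dominant}. Let $\Pi$ be their Riesz projector \cite{Kato} and $d$ its rank. For some $\theta<1$,
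\beq
\|T^n(1-\Pi)\|\le{\rm const}\,(\theta\Lambda)^n,
\label{eq:gap}
\eeq
and the same bound holds in trace norm for $n\ge L_0$.

We shall also use that $\Pi$ is a trace-norm limit of polynomials in $T$. To see this, cover the spectrum by finitely many disjoint closed disks. By Runge's theorem, the function equal to $z^{-L_0}$ on the disks around the selected eigenvalues, and to zero on the others, is a uniform limit of polynomials $q_n$. Then $T^{L_0}q_n(T)\to\Pi$. Consequently all the numbers
\beq
\Tr(\Pi Y_1\Pi Y_2\cdots\Pi Y_k),
\label{eq:intrinsic}
\eeq
with $Y_j$ polynomials in the $A^i$, are determined by the amplitudes of $\ket\psi$. They do not depend on the representation chosen in Eq.~(\ref{eq:trace}).

\section{Edge singularity}
\label{sec:edge}

\subsection{Spectral density for two particles}

Let us first consider the two-body problem on the half-line. In Appendix~\ref{app:resolvent} we construct, for small $k$, a solution of $[h-\omega(k)]\varphi_k=0$ that is even and analytic in $k$, with $\varphi_0\neq0$ and
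\beq
\varphi_k(r)=a(k)\frac{\sin kr}k+b(k)\cos kr+O(e^{-\eta r}).
\label{eq:phi}
\eeq
Here $\eta>0$, and $a$ and $b$ are even, analytic and real for real $k$. We also show that, on an interval $2m<W<2m+\delta$, the spectral measure of $h$ in any exponentially decaying vector $f$ has the density
\beq
\rho_f(W)=\frac{\kappa}{\pi}\,\frac{|\langle\varphi_k|f\rangle|^2}{a^2+k^2b^2},\qquad \kappa=\frac{2k^2}{\omega'(k)}\simeq Mk,
\label{eq:density}
\eeq
where $W=\omega(k)$.

The overlap $\langle\varphi_k|f\rangle$ is even and analytic in $k$. Unless it vanishes identically, its squared modulus behaves as $k^{4j}$ with $j$ an integer. The denominator behaves as $k^{4l}$ or as $k^{4l+2}$, and which case occurs depends only on $H_1$. We set $\sigma=1/2$ in the first case and $\sigma=-1/2$ in the second. Since $k^2\simeq M(W-2m)$, the exponent of $\rho_f$ lies in $\sigma+2\mathbb Z$.

If $H_1$ is nonresonant, $\varphi_0$ is unbounded and so $a(0)\ne0$. Then $\sigma=1/2$, and we normalize $\varphi_k$ so that $a\equiv1$.

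\subsection{Edge singularity for an arbitrary protocol}

By Eq.~(\ref{eq:trace}), $F_L(r)=\Tr(AT^{r-1}AT^{L-r-1})$. This vector need not decay with $r$, so Eq.~(\ref{eq:density}) cannot be applied directly. Let $T_\Pi$ be the restriction of $T$ to $\Pi\cH$. For a matrix $X$ on this space define
\beq
\Phi_X(r)=\Tr(AT^{r-1}A\,T_\Pi^{-r-1}X),
\eeq
with on-site components $\Tr(A^iT_\Pi^{-1}X)$. From Eq.~(\ref{eq:gap}),
\beq
F_L(r)=\Phi_{T^L\Pi}(r)+O(L^d\Lambda^L\theta^{L/3}),\quad r\le2L/3,
\label{eq:FL}
\eeq
and likewise for the on-site components.

The vectors $\Phi_X$ form a finite-dimensional space. Up to exponentially decaying terms, each of them is a sum of phases $(\lambda_j/\lambda_l)^r$, with $\lambda_j,\lambda_l$ dominant, multiplied by polynomials in $r$ of degree less than $2d$. The operator $h-\omega(\vartheta)$ lowers the degree of a polynomial multiplying $e^{i\vartheta r}$. Therefore, with
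\beq
p(W)=\prod_{j,l}\big[W-\omega(\arg\lambda_j-\arg\lambda_l)\big]^{2d},
\eeq
the vector $p(h)\Phi_X$ decays exponentially for every $X$.

As a function of $L$, $\Phi_{T^L\Pi}$ is a sum of terms $\lambda_l^L$ times polynomials in $L$. Let $n_*$ be the highest power of $L$ that occurs, or zero if the sum vanishes. Along any subsequence on which the phases $(\lambda_l/\Lambda)^L$ converge, $\Phi_{T^L\Pi}/(L^{n_*}\Lambda^L)$ tends to some $F=\Phi_X$. Put $f=p(h)F$. Since $h$ has finite range, Eq.~(\ref{eq:FL}) gives, for each $n$,
\beq
\frac{\int W^np(W)^2\mu_L(W)\,dW}{L^{2n_*}\Lambda^{2L}}\longrightarrow\bra fh^n\ket f .
\eeq
The measures have uniformly bounded support, so convergence of the moments implies weak convergence.

We reduce $\delta$, if necessary, so that $\delta<\delta_0$ and $p$ has no zero in $(2m,2m+\delta)$. On this interval the rescaled $\mu_L$ tends to
\beq
\rho(W)=\rho_f(W)/p(W)^2 .
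\label{eq:rho}
\eeq
Division by $p^2$ changes the exponent by an even integer. Here and below, convergence is meant against continuous functions with compact support in the open interval. We have proved the following.

\medskip\noindent{\bf Result 1.} \emph{For any matrix product initial state and any protocol with $\Lambda>0$, every sequence of sizes has a subsequence along which $P(W)/(L^{2n_*+1}\Lambda^{2L})$ converges on $(2m,2m+\delta)$. The limit either vanishes identically or is asymptotic to a positive multiple of $(W-2m)^\alpha$, with}
\beq
\alpha\in\sigma+2\mathbb Z .
\eeq
\emph{The number $\sigma=\pm1/2$ depends only on $H_1$.}
\medskip

This includes protocols that end exactly at a dynamical phase transition, where dominant eigenvalues cross or merge.

\subsection{Amplitude of the singularity}

Suppose now that $H_1$ is nonresonant and that $T\Pi=\lambda\Pi$. Then $Z_L=d\lambda^L[1+O(\theta^L)]$, no subsequence is needed, and $F_L/Z_L$ tends to
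\beq
F(r)=\frac{\Tr(AT^{r-1}A\Pi)}{d\,\lambda^{r+1}}=\gamma+O(\theta^r),
\label{eq:F}
\eeq
where
\beq
\gamma=\frac{\Tr g^2}d,\qquad g=\frac{\Pi A\Pi}\lambda .
\eeq
In the same way $P_1/(LP_0)$ tends to $w_1=|\Tr g/d|^2$.

We may take $p(W)=W-2m$, and we need $\bra{\varphi_0}(h-2m)F\rangle$. Any decaying part of $F$ contributes nothing, because $(h-2m)\varphi_0=0$. So we can replace $F$ by $\gamma$ times the indicator of $r>n$, and let $n\to\infty$. In this limit $\varphi_0(r)$ can be replaced by $r+b(0)$. Using $\sum_j\omega_j=2m$, the hoppings $\pm j$ contribute $\gamma\omega_j$ times
\beq
\sum_{r=n-j+1}^n[r+b(0)]-\sum_{r=n+1}^{n+j}[r+b(0)]=-j^2 .
\eeq
It follows that
\beq
\bra{\varphi_0}(h-2m)F\rangle=-\gamma\sum_{j>0}j^2\omega_j=\frac\gamma M .
\eeq
If $\gamma=0$, then $F$ itself decays, $\rho=\rho_F$, and the relevant number is $\beta=\langle\varphi_0|F\rangle$. Substituting in Eqs.~(\ref{eq:density}) and (\ref{eq:rho}), we arrive at the amplitudes.

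\medskip\noindent{\bf Result 2.} \emph{If $H_1$ is nonresonant and $T\Pi=\lambda\Pi$, then $P(W)/(LP_0)$ converges on $(2m,2m+\delta)$ to a density $\rho$. As $W\to2m$,}
\begin{subequations}
\label{eq:edges}
\begin{align}
\rho&\simeq\frac{|\gamma|^2}{\pi\sqrt M}\,(W-2m)^{-3/2},&&\gamma\ne0,\label{eq:sing}\\
\rho&\simeq\frac{M^{3/2}|\beta|^2}{\pi}\,(W-2m)^{1/2},&&\gamma=0,\ \beta\ne0 .
\end{align}
\end{subequations}
\medskip

The density (\ref{eq:sing}) is not integrable at $2m$. There is no contradiction, since it is the coefficient of $L$ at fixed $W>2m$, whereas the total two-particle weight is of order $L^2P_0$.

When $g$ is a multiple of $\Pi$, for instance when $d=1$, we have $|\gamma|=w_1$. The amplitude in Eq.~(\ref{eq:sing}) is then fixed by the one-particle peak and the effective mass, whatever the interactions and the protocol. This is the lattice form of the relation of Refs.~\cite{KP,HKT}. The expression found in Ref.~\cite{SS} for protocols between the two Ising phases has exactly this form, with $w_1=1/|d_1|$ and $M=|1-g_1|/g_1$ in their notation.

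\section{Generic protocols}
\label{sec:generic}

It remains to decide when the hypothesis of Result 2 holds, and which of its two cases applies. From now on $H_1$ is nonresonant. Let $G$ be a finite group of on-site unitaries, possibly trivial, that are symmetries of $N$ and $H_1$. We suppose that
\beq
u\ket0=\ket0,\qquad u\ket1=\chi(u)\ket1,\qquad\chi(u)=\pm1,
\eeq
so that pair emission is allowed. All protocols are symmetric, meaning that $H_x(t)$ commutes with $u^{\otimes\ell}$. We consider two kinds of initial states.
\begin{enumerate}
\item[(S)] Symmetric states, $\sum_ju_{ij}B^j=V_u^{-1}B^iV_u$ with $V$ a projective representation, whose norm is one for all large $L$. Examples are symmetric product states, valence-bond crystals and the cluster state.
\item[(F)] For $G=\{1,u\}$ and $\chi(u)=-1$, ferromagnetic product states $\ket e^{\otimes L}$ with $\langle e|e\rangle=1$ and $|\bra eu\ket e|<1$.
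\end{enumerate}
The even superposition of the two ferromagnetic states gives the same continuum in $P(W)/P_0$ as (F), because the vacuum and the two-particle continuum are both even.

\subsection{Symmetry of the dominant eigenspace}
\label{sec:algebra}

For a word $w=i_1\cdots i_n$ let $A^w=A^{i_1}\cdots A^{i_n}$. To a bra $\bra y=\sum_wy_w\bra w$ on $n$ sites we associate $Y=\sum_wy_wA^w$, and we denote by $Y^u$ the operator associated with $\bra yu^{\otimes n}$. We call $Y$ \emph{neutral} if the bra is invariant, and \emph{charged} if it is multiplied by $\chi(u)$. Thus $T$ is neutral and $A$ is charged.

In Appendix~\ref{app:span} we prove that, for all large $n$, the matrices $\Pi A^w\Pi$ of length $n$ span all matrices on $\Pi\cH$. In case (F) the neutral words alone do so, and so do the charged ones. This holds for the Riesz projector on any finite set of nonzero eigenvalues. Let $\cB_0$ and $\cB_\chi$ be the spaces of matrices $\Pi Y\Pi$ obtained from neutral and from charged $Y$ of large length $n$.

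In case (S) the state $\ket\psi$ is invariant. By the argument leading to Eq.~(\ref{eq:intrinsic}), those traces do not change when every $Y_j$ is replaced by $Y_j^u$. The identity with two factors, together with the spanning property, shows that $\Pi Y\Pi\mapsto\Pi Y^u\Pi$ is a well-defined linear map on matrices. The identity with three factors shows that it is multiplicative. Every automorphism of a full matrix algebra is inner, so
\beq
\Pi Y^u\Pi=R_u^{-1}(\Pi Y\Pi)R_u
\label{eq:R}
\eeq
for a projective representation $R$ of $G$ on $\Pi\cH$. Averaging over $G$, we see that $\cB_0$ is the commutant of $R$, and that $\cB_\chi$ consists of the matrices with $R_u^{-1}XR_u=\chi(u)X$.

In both cases (S) and (F), $\cB_0$ is an algebra containing $\Pi$ and $T\Pi$, and $\Pi A\Pi\in\cB_\chi$. The form $\Tr(XX')$ is nondegenerate on each of the two spaces; in case (S) this follows by averaging $X'$ over $G$. Their dimensions are thus the ranks of forms of the type (\ref{eq:intrinsic}), and depend only on $\ket\psi$.

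We call a protocol \emph{simple} if $\cB_0=\mathbb C\Pi$. This means that $R$ is irreducible in case (S), and that $d=1$ in case (F). For a simple protocol $T\Pi=\lambda\Pi$, so Result 2 applies. If $\cB_\chi=0$, then $g=0$ and $\gamma=0$. Otherwise, products of two elements of $\cB_\chi$ are multiples of $\Pi$. By nondegeneracy, $\cB_\chi$ is then spanned by one invertible matrix, and $\Tr X^2\neq0$ for every nonzero $X\in\cB_\chi$.

Simplicity is stable. Change a simple protocol slightly, at fixed range and duration, and let $\Pi'$ be the projector on the $d$ eigenvalues that continue $\lambda$. In case (F) there is only one of them. In case (S), the action (\ref{eq:R}) on matrices over $\Pi'\cH$, written in a fixed basis of words, varies continuously. The multiplicities of the trivial character and of $\chi$ are continuous integers, and hence constant. The invariant matrix $T\Pi'$ is therefore still a multiple of $\Pi'$, the protocol is still simple, and $\dim\cB_\chi$ is unchanged. By Eq.~(\ref{eq:F}), $\gamma$ is continuous, and so is $\beta$ when $\cB_\chi=0$.

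\subsection{Lifting of accidental degeneracies}

We now show that simple protocols are dense. A \emph{pulse} is a final step $e^{-i\varepsilon K}$, with $K=\sum_x(O_x+O_x^\dagger)$ and $O$ a symmetric operator on $n$ sites. Its strength is $n|\varepsilon|\,\|O\|$.

Start from any protocol with $\Lambda>0$, and fix an arbitrarily small positive bound. Consider all protocols with $\Lambda>0$ obtained by appending finitely many pulses whose total strength is strictly below that bound. Choose one with the smallest $d$ and, among those, with the largest number of distinct dominant eigenvalues. We claim that it is simple.

Denote its distinct dominant eigenvalues by $\lambda_j$, with projectors $\Pi_j$ of rank $d_j$, and append one more pulse with small real $\varepsilon$. The new dominant eigenvalues are among the $d$ that continue the old ones. By the minimality of $d$, all of these remain dominant. By the second condition, no $\lambda_j$ splits. Each $\lambda_j$ thus continues to a single analytic function $\lambda_j(\varepsilon)$, the normalized trace of the corresponding block, and
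\beq
|\lambda_j(\varepsilon)|\ \text{is independent of $j$ for real $\varepsilon$.}
\label{eq:modulus}
\eeq
By analytic continuation, and for a suitable $\theta<1$,
\beq
Z_L(\varepsilon)=\sum_jd_j\lambda_j(\varepsilon)^L+O\big((\theta\Lambda)^L\big)
\label{eq:Zeps}
\eeq
uniformly in a complex disk. By Cauchy's estimate this formula can be differentiated.

We compare it with a direct calculation for $O=\ket{0\cdots0}\bra y$. Here $\bra y$ is neutral, of large length $n$, and has no component along $\bra{0\cdots0}$. Put $X=\Pi Y\Pi$. Since $\bra\Omega O_x^\dagger=0$,
\beq
Z_L'(0)=-iL\Tr(YT^{L-n}).
\eeq
Write $T\Pi_j=\lambda_j\Pi_j+N_j$, with $N_j$ nilpotent. Matching the coefficients of $\lambda_j^L$ times powers of $L$ with Eq.~(\ref{eq:Zeps}), we get
\beq
\Tr(XN_j)=0,\qquad\frac{\Tr(X\Pi_j)}{d_j\lambda_j^n}=i\frac{\lambda_j'}{\lambda_j}.
\label{eq:first}
\eeq
By Eq.~(\ref{eq:modulus}), ${\rm Re}(\lambda_j'/\lambda_j)$ does not depend on $j$. Applying this to both $Y$ and $iY$ shows that $\Tr(X\Pi_j)/(d_j\lambda_j^n)$ does not depend on $j$ either.

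This property and $\Tr(XN_j)=0$ also hold for the omitted word, $X=T^n\Pi$. They are therefore valid for all $X\in\cB_0$. The choice $X=\Pi_1$, which is a polynomial in $T\Pi$, shows that there is only one dominant eigenvalue $\lambda$. As $N_1\in\cB_0$, nondegeneracy of the trace form gives $N_1=0$. Hence $T\Pi=\lambda\Pi$.

We go on to the second derivative, $Z_L''(0)=-\bra\Omega K^2\ket\psi$. There are $O(L)$ terms in which the two operators overlap, each of order $\Lambda^L$. The others sum to
\beq
-L\sum_{r=n}^{L-n}\Tr(YT^{r-n}YT^{L-r-n}),
\eeq
so that
\beq
Z_L''(0)=-L^2\lambda^{L-2n}\Tr X^2+O(L\Lambda^L).
\eeq
On the other hand, Eqs.~(\ref{eq:Zeps}) and (\ref{eq:first}) give the same expression with $(\Tr X)^2/d$ in place of $\Tr X^2$. Thus
\beq
\Tr X^2=(\Tr X)^2/d .
\eeq
This identity is unaffected by adding a multiple of $\Pi$ to $X$, so it holds on all of $\cB_0$. By polarization, a traceless $X\in\cB_0$ satisfies $\Tr(XX')=0$ for every $X'\in\cB_0$, and hence vanishes. We conclude that $\cB_0=\mathbb C\Pi$, as claimed.

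\subsection{Exponent for a generic protocol}
\label{sec:nonzero}

Starting from a simple protocol, we finally show that one more weak pulse makes the appropriate amplitude in Eq.~(\ref{eq:edges}) nonzero. Weak pulses preserve simplicity and $\dim\cB_\chi$. The identity $T\Pi=\lambda\Pi$, and $g=0$ when $\cB_\chi=0$, extend to complex pulse parameters by analyticity. The limits defining $F$, $\gamma$ and, when $\cB_\chi=0$, $\beta$ are then uniform in these parameters and can be differentiated. There are three cases.

(a) Let $\cB_\chi=0$. Choose $r_0$ with $\varphi_0(r_0)\ne0$ and take $O=\ket{0\cdots0}\bra{10\cdots01}$, with the two particles at distance $r_0$. Consider the pulse $\exp[-i\sum_x(\zeta O_x+\bar\zeta O_x^\dagger)]$, treating $\zeta$ and $\bar\zeta$ as independent. At $\zeta=0$ it leaves $Z_L$ unchanged and adds $-i\bar\zeta\,\delta_{r,r_0}$ to $F(r)$. Hence $\partial\beta/\partial\bar\zeta\ne0$, and $\beta\neq0$ for some arbitrarily weak physical pulses.

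(b) Let $\chi$ be trivial. Then $g\in\cB_0$ is a scalar, equal to the limit of the ratio between the one-particle amplitude and $Z_L$. The same argument with $O=\ket0\bra1$ gives $\partial g/\partial\bar\zeta=-i$, so $\gamma=g^2$ can be made nonzero.

(c) Let $\chi$ be nontrivial and $\cB_\chi\ne0$. If $g\ne0$, then $\gamma\ne0$ already. If $g=0$, choose a charged $Y$ of length $n$ with $X=\Pi Y\Pi\ne0$. It does not contain the word $T^n$. We may also remove from it the words $T^jAT^{n-j-1}$, whose projections are proportional to $g$. Take $O=\ket{10\cdots0}\bra y$, which is symmetric.

The corresponding $K$ annihilates the vacuum, so $Z_L$ is unchanged. Acting on a bra with an isolated particle, $K$ replaces $\bra{10\cdots0}$ by $\bra y$. Through second order in $\varepsilon$, two distant particles are transformed independently. In the formula for $\gamma$, each factor $g=0$ is thereby replaced by $-i\varepsilon X/\lambda^n+O(\varepsilon^2)$, and
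\beq
\gamma(\varepsilon)=-\varepsilon^2\frac{\Tr X^2}{d\,\lambda^{2n}}+O(\varepsilon^3).
\eeq
This is nonzero for small $\varepsilon\ne0$.

Let us call a protocol \emph{generic} if it is simple and has $\gamma\neq0$ when $\cB_\chi\ne0$, or $\beta\ne0$ when $\cB_\chi=0$. Collecting the last three subsections, we obtain the classification.

\medskip\noindent{\bf Result 3.} \emph{Let $H_1$ be nonresonant and the initial state be of type (S) or (F). For every fixed range and duration, generic protocols form an open set in the supremum norm, on which $\alpha$ is locally constant. Every symmetric protocol with $\Lambda>0$ can be made generic by finitely many symmetric finite-range pulses of arbitrarily small total strength. For a generic protocol, $\alpha=-3/2$ in case (F). In case (S) the representation $R$ is irreducible, and}
\beq
\alpha=\begin{cases}-3/2&\text{if } R\otimes\chi\cong R,\\ +1/2&\text{otherwise.}\end{cases}
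\label{eq:rule}
\eeq
\medskip

In particular $\alpha=-3/2$ whenever $\chi$ is trivial, that is, whenever no symmetry forbids the emission of a single particle.

\subsection{Abelian symmetries}

For Abelian $G$ the rule (\ref{eq:rule}) can be expressed through the initial state alone. In Sec.~\ref{sec:transfer} choose factors $O^a_j$ of definite charge, with each product $O^a_1\otimes\dots\otimes O^a_\ell$ invariant. Let $D_u$ multiply $f(\xi_1,\dots,\xi_{\ell-1})$ by the inverse of the total charge of those factors in $\xi_1,\dots,\xi_{\ell-1}$ that act to the right of the bond under consideration. This is an ordinary representation of $G$, and it commutes with $V$.

The charge of the operator applied to a site is the ratio of the charges that remain to be applied at its left and right bonds. Therefore
\beq
\sum_ju_{ij}A^j=(D_uV_u)^{-1}A^i\,(D_uV_u),
\eeq
and $R_u$ can be taken to be the restriction of $D_uV_u$ to $\Pi\cH$. It has the same commutation phases as $V_u$.

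When $R$ is irreducible, the matrices $R_{u'}$ span all matrices on $\Pi\cH$, by Burnside's theorem. Each of them is an eigenvector of the action (\ref{eq:R}), with a character given by these phases. Hence $\cB_\chi\ne0$ exactly when there is $u'\in G$ such that
\beq
V_u^{-1}V_{u'}V_u=\chi(u)V_{u'}\quad\text{for all }u\in G .
\label{eq:spt}
\eeq

\medskip\noindent{\bf Result 4.} \emph{For Abelian $G$, and under the hypotheses of Result 3, all generic protocols give the same exponent. It is $-3/2$ in case (F), and in case (S) if Eq.~(\ref{eq:spt}) has a solution. Otherwise it is $+1/2$.}
\medskip

For the Ising symmetry, with $\chi(u)=-1$, this gives $1/2$ from a paramagnetic product state and $-3/2$ from a ferromagnetic one. These are the values of Ref.~\cite{SS}, now obtained without integrability. The commutation phases of $V$ label the symmetry-protected topological phase of the initial state \cite{Pollmann}. For the cluster state with $G=\mathbb Z_2\times\mathbb Z_2$ every character satisfies Eq.~(\ref{eq:spt}). Thus $\alpha=-3/2$, although no symmetry is broken at either endpoint.

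\section{Protocol dependence for a non-Abelian symmetry}
\label{sec:example}

A non-Abelian group has irreducible representations of different dimensions in the same projective class, and the protocol can select among them. Let $G=S_3$ act on $\mathbb C^3$, with basis $\ket\circ,\ket+,\ket-$. The vector $\ket\circ$ is invariant, a three-cycle multiplies $\ket\pm$ by $e^{\pm2\pi i/3}$, and a transposition exchanges $\ket+$ and $\ket-$. Each site consists of a left and a right copy of this space. We set
\beq
\ket0=\frac{\ket{+-}+\ket{-+}}{\sqrt2},\qquad\ket1=\frac{\ket{+-}-\ket{-+}}{\sqrt2},
\eeq
so that $\chi$ is the sign character. The seven remaining levels are given $\nu_i=3$ and energy $3m$.

Take Eq.~(\ref{eq:example}), with these on-site energies added, as both the initial and the final Hamiltonian. The initial state is then $\ket\Omega$. We consider symmetric nearest-neighbor protocols of duration $\tau=2$. For all of them $P_1=0$ exactly, because a single particle is odd.

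The trivial protocol $H(t)=0$ has $d=1$ and $\cB_\chi=0$. By case (a) of Sec.~\ref{sec:nonzero}, with $r_0=1$, there are generic nearest-neighbor protocols arbitrarily close to it. Hence $\alpha=1/2$ on a nonempty open set.

Next, consider the invariant operator
\beq
\mathcal G=\frac{i\pi}2\big(\ket{\circ\circ}\bra0-\ket0\bra{\circ\circ}\big)
\eeq
on two copies of $\mathbb C^3$. For $0<t<1$ we apply $\mathcal G$ to every site, which turns $\ket0$ into $\ket{\circ\circ}$. For $1<t<2$ we apply $-\mathcal G$ to every bond, that is, to the right half of site $x$ and the left half of site $x+1$. The terms within each step commute, and the final state is a product of states $\ket0$ on the bonds.

This state has a representation (\ref{eq:trace}) by $2\times2$ matrices. They are $A^{ss'}=\ket s\bra{-s'}/\sqrt2$ for $s,s'=\pm$, and zero for the levels containing $\circ$. In particular
\beq
T=\tfrac12\,\mathbb I,\qquad A=\tfrac12\,\sigma^z ,
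\eeq
and $R$ is the two-dimensional irreducible representation. The protocol is simple, with $g=\sigma^z$, $w_1=0$ and $\gamma=1$. It is therefore generic, and
\beq
\rho(W)\simeq\frac{(W-2m)^{-3/2}}{\pi\sqrt M}.
\eeq
The openness in Result 3 now gives our last statement.

\medskip\noindent{\bf Result 5.} \emph{In this chain, $\alpha=1/2$ and $\alpha=-3/2$ each hold on a nonempty open set of symmetric cyclic protocols with the same range, duration and endpoints.}
\medskip

The conclusion does not rely on switching off $H_1$ during the drive. If either drive is sped up and added to $H_1$, a rescaling of time turns $H_1$ into a small symmetric perturbation of finite range. The example also shows that, on a ring, the absence of a one-particle peak does not imply $\alpha=1/2$, even without fine tuning and for a short-range correlated state. What decides the exponent is $\Tr g^2$, while the peak measures $\Tr g$.

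\section{Conclusions}
\label{sec:conclusions}

We have determined the edge singularity of the work distribution for a class of nonintegrable chains driven by global protocols of any finite duration. The final Hamiltonian fixes the exponent modulo two. For generic protocols and nonresonant final Hamiltonians the exponent is $1/2$ or $-3/2$, and the choice is made by the representation of the symmetry on the dominant eigenspace of the transfer operator. The protocol independence of Ref.~\cite{SS} thus survives interactions for Abelian symmetries, with the notion of phase enlarged to include symmetry-protected order. For non-Abelian symmetries it can fail on open sets.

Some questions remain outside our derivation. The endpoints that we treat do not include the Ising chain at a general transverse field, whose ground state is not a finite matrix product state. Nor do they include gapless systems or higher dimensions. The pulses that make a protocol generic may have a longer range than the protocol itself, and we have not proved density at fixed range. Finally, our results concern $P(W)$ at fixed $W$ as $L\to\infty$. Their consequences for the large deviations of the work density \cite{GS} would require control of all particle-number sectors.

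\appendix

\section{Resolvent of the two-body problem}
\label{app:resolvent}

Here we derive Eqs.~(\ref{eq:phi}) and (\ref{eq:density}). Write $h=h_0+\cV$, where $h_0$ has entries $\omega_{r-r'}-\omega_{r+r'}$ and vanishes on the on-site components. Thus $h_0$ is the convolution with $\omega_j$ restricted to odd sequences, and $\cV$ is Hermitian with finitely many nonzero entries.

By assumption (ii) there is $\eta>0$ such that, for small complex $k$, the only solutions of $\omega(p)=\omega(k)$ with $|{\rm Im}\,p|\le\eta$ are $p=\pm k$ modulo $2\pi$. For ${\rm Re}\,k>0$ and ${\rm Im}\,k>0$, moving the contour to ${\rm Im}\,p=\eta$ gives
\beq
\int_{-\pi}^\pi\frac{dp}{2\pi}\frac{e^{ip|r|}}{\omega(p)-\omega(k)}=\frac{ie^{ik|r|}}{\omega'(k)}+e_k(r).
\eeq
The remainder $e_k(r)=O(e^{-\eta|r|})$ is even and analytic in $k$, and real for real $k$. Taking the odd part, we find
\beq
[h_0-\omega(k)]^{-1}=S+i\kappa\ket s\bra s ,
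\eeq
where $s(r)=\sin(kr)/k$ and
\beq
S(r,r')=\frac\kappa k\,s(r_<)\cos(kr_>)+e_k(r-r')-e_k(r+r').
\eeq
Here $r_<$ and $r_>$ are the smaller and the larger of $r,r'$, and $\bra s$ is the transpose of $\ket s$. On the on-site components $s=0$ and $S=-1/\omega(k)$. Both $S$ and $s$ are even and analytic in $k$, and $S$ is Hermitian for real $k$.

Let $S_t=S+t\ket s\bra s$. The finite determinant $\det(1+\cV S_t)$ is an affine function of $t$. It is nonzero at $t=i\kappa$ when ${\rm Im}\,\omega(k)>0$, because $h$ is self-adjoint. So for at least one of the values $t=0,1$ it does not vanish identically in $k$. Fix such a $t$ and define
\beq
\varphi=(1+S_t\cV)^{-1}s,\qquad\mathcal K=\bra s\cV\ket\varphi .
\eeq
These are even meromorphic functions of $k$, and $\mathcal K$ is real for real $k$.

From $\varphi=s-S_t\cV\varphi$ we get $[h-\omega(k)]\varphi=0$. The same equation gives the asymptotic form (\ref{eq:phi}), with
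\beq
a=1-t\mathcal K,\qquad b=-\kappa\mathcal K/k .
\eeq
The formula for a rank-one perturbation yields, for small real $k>0$,
\beq
\begin{split}
[h-\omega(k)-i0]^{-1}={}&S_t(1+\cV S_t)^{-1}\\
&+\frac{i\kappa-t}{1+(i\kappa-t)\mathcal K}\ket\varphi\bra\varphi ,
\end{split}
\eeq
as a quadratic form on exponentially decaying vectors. The first term is Hermitian. The fraction has imaginary part $\kappa/(a^2+k^2b^2)$, and its denominator does not vanish. The boundary values are thus continuous on an interval $(2m,2m+\delta)$, and Stone's formula gives Eq.~(\ref{eq:density}).

That equation is unchanged if $\varphi$, $a$ and $b$ are multiplied by a common power $c=k^{2j}$. After this rescaling $\varphi=cs-S_t\cV\varphi$. Choose $j\ge0$ to be the smallest value for which the components of $\varphi$ on the support of $\cV$ are analytic. Then $\varphi$, $a$ and $b$ are analytic. Moreover $\varphi_0\ne0$. For $j>0$ this follows from the minimality of $j$. For $j=0$, the vanishing of $\varphi_0$ would imply that $s$ vanishes at $k=0$, which is false.

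\section{Spanning property of the words}
\label{app:span}

Let $\Pi$ be the Riesz projector on any finite set of nonzero eigenvalues of $T$. On Hilbert--Schmidt operators define $E(\varrho)=\sum_iA^i\varrho A^{i\dagger}$. Its powers are trace class from $L_0$ on, and in both cases (S) and (F)
\beq
\Tr E^L=\sum_{|w|=L}|\Tr A^w|^2=\langle\psi|\psi\rangle=1
\eeq
for all large $L$. By Lidskii's theorem the only nonzero eigenvalue of $E$ is $1$, and it is simple. The rest of $E$ has zero spectral radius. Hence $E^n$ converges, faster than any exponential, to a map $\varrho\mapsto\varrho_R\Tr(\varrho_L\varrho)$. In particular
\beq
\sum_{|w|=n}|\bra{v'}A^w\ket v|^2\longrightarrow\bra{v'}\varrho_R\ket{v'}\bra v\varrho_L\ket v .
\label{eq:limit}
\eeq
The limit is nonnegative, so $\varrho_R$ and $\varrho_L$ can be chosen positive semidefinite.

Suppose that $\bra v\varrho_L\ket v=0$ for some nonzero $v\in\Pi\cH$. Keep only the word $T^n$ in Eq.~(\ref{eq:limit}), and sum over an orthonormal basis $v'$ of $\Pi\cH$. We find that $\|T^nv\|$ decays faster than any exponential. This is impossible, because $T$ is invertible on the finite-dimensional space $\Pi\cH$. Thus $\varrho_L$ is positive definite on $\Pi\cH$. The same argument with $T^\dagger$ shows that $\varrho_R$ is positive definite on $\Pi^\dagger\cH$.

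Any $X=\Pi X\Pi$ can be written as $\sum_j\ket{v_j}\bra{v_j'}$, where the $v_j$ are a basis of $\Pi\cH$ orthonormal with respect to $\varrho_L$, and $v'_j\in\Pi^\dagger\cH$. Then
\beq
\begin{split}
\sum_{|w|=n}|\Tr(XA^w)|^2&=\sum_{j,l}\bra{v_j'}E^n\big(\ket{v_j}\bra{v_l}\big)\ket{v_l'}\\
&\longrightarrow\sum_j\bra{v_j'}\varrho_R\ket{v_j'},
\end{split}
\label{eq:form}
\eeq
which is positive unless $X=0$. These Hermitian forms on a finite-dimensional space converge to a positive definite one, and so are positive definite for large $n$. No nonzero $X$ is then orthogonal, under the trace form, to all the $\Pi A^w\Pi$ of length $n$. These matrices therefore span.

In case (F), choose the levels so that $u\ket i=s_i\ket i$ with $s_i=\pm1$, and set $E'(\varrho)=\sum_is_iA^i\varrho A^{i\dagger}$. Since the protocol is symmetric,
\beq
\Tr E'^L=\bra\psi u^{\otimes L}\ket\psi=\bra eu\ket e^L .
\eeq
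The spectral radius of $E'$ is thus less than one. The difference between the contributions of even and odd words to Eq.~(\ref{eq:form}) is obtained by replacing $E$ with $E'$, and tends to zero. Each contribution converges to half of the positive definite limit, so the even words and the odd words span separately.

\end{document}
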